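\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\WW}{\mathbb W}
\newcommand{\VV}{\mathbb V}
\newcommand{\MM}{\mathbb M}
\newcommand{\bX}{\mathbf X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Homogenisation for billiards at the threshold of superdiffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study differential equations driven by a particle of the planar periodic Lorentz gas with infinite horizon. The particle spreads on the scale $\sqrt{t\log t}$, and its Green--Kubo integral diverges. We prove that the driven variable converges to a Stratonovich diffusion, explicit in terms of the corridors of the gas. The proof combines the mixing of the flights with rough paths techniques. It also applies to the Bunimovich stadium and to a billiard with cusps. In the last case the limit has an additional drift, which we compute from the shape of the long excursions.
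\end{abstract}

\maketitle

\section{Introduction}

We consider a point particle which moves at unit speed in the plane and bounces elastically off a $\mathbb Z^2$-periodic family of convex scatterers. These have disjoint closures and $\mathcal C^3$ boundaries of positive curvature. Write $Q$ for their complement in the torus, $|Q|$ for its area, and $\Phi_t$ for the billiard flow on $Q\times\mathbb S^1$, which preserves the Liouville probability. A \emph{corridor} is a maximal open strip of the plane meeting no scatterer, together with one of its two directions. Up to translation there are finitely many. A corridor $\kappa$ has a direction $e_\kappa$, a width $w_\kappa$, and a period $\ell_\kappa$, the length of the shortest lattice vector parallel to it. We assume that the horizon is infinite, that is, that corridors exist.

The particle drives a slow variable on a closed manifold $\cN$. Fix $\beta\in(0,1]$. A \emph{coupling} is a family $b(\cdot,y)$ of smooth vector fields on $\cN$, of zero mean in $y\in Q\times\mathbb S^1$, such that $y\mapsto b(\cdot,y)$ is $\beta$-H\"older for every $\mathcal C^k$ norm. The homogenisation problem asks for the limit, as $N\to\infty$, of the solution of
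\begin{equation}\label{eq.slow}
\dot z^N_s=\sqrt{\frac N{\log N}}\;b\big(z^N_s,\Phi_{Ns}y\big),\qquad z^N_0=z_0,\quad 0\le s\le1 .
\end{equation}
The only randomness is in $y$, whose law is any absolutely continuous probability.

\medskip

This problem is understood on both sides of the regime we consider. For systems with the usual $\sqrt N$ scaling, including the Lorentz gas with finite horizon, it was solved by Kelly and Melbourne \cite{KM1,KM2}, and the moment assumptions were later optimised in \cite{KKM,CFKMZ}. The limit is a diffusion whose coefficients are integrals of correlations. For systems attracted to a stable law of index $\alpha\in(1,2)$, and couplings of product form, it was solved in \cite{CFKM,CKM}.

Several classical billiards lie exactly in between, and neither theory applies to them. The known results concern the driving path alone. For the Lorentz gas, the central limit theorem on the scale $\sqrt{N\log N}$ was predicted by Bleher \cite{Bl} and proved by Sz\'asz and Varj\'u \cite{SV}, and its functional version is due to Chernov and Dolgopyat \cite{CD}. The stadium was treated in \cite{BG} and billiards with cusps in \cite{BCD}. Lima, Matheus and Melbourne \cite{LMM} gave a unified proof of the invariance principle for such systems. An invariance principle identifies the limit of \eqref{eq.slow} when the vector fields commute, as in \cite{GM}, but not in general. To our knowledge the homogenisation problem has remained open for each of these billiards.

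\medskip

We first determine the limit of the driving path together with its iterated integrals. Set
\[
a_N:=\sqrt{N\log N},\qquad \gamma_\kappa:=\frac{\ell_\kappa w_\kappa^2}{2\pi|Q|}.
\]

\begin{theorem}[Theorem \ref{thm.rough} below]\label{thm.one}
Let $v:Q\times\mathbb S^1\to\R^d$ be H\"older and centred, and let $I_\kappa$ be the mean of $v(\cdot,e_\kappa)$ over the corridor $\kappa$. For $2<p<3$, the canonical lift of
\[
X^N_s:=\frac1{a_N}\int_0^{Ns}v(\Phi_ty)\,\dd t
\]
converges in law, in the $p$-variation rough path topology on $[0,1]$, to the Stratonovich lift of a Brownian motion with covariance $\Sigma=\sum_\kappa\gamma_\kappa I_\kappa\otimes I_\kappa$.
\end{theorem}

For instance, let $v$ be the velocity of the particle, so that $I_\kappa=e_\kappa$. The signed area between the trajectory up to time $t$ and its chord, divided by $t\log t$, then converges to L\'evy's law, with characteristic function $1/\cosh(\frac\lambda2\sqrt{\det\Sigma})$. Theorem \ref{thm.one} and a bound uniform in $v$ give our main result.

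\begin{theorem}\label{thm.two}
Let $b$ be a coupling, and $\bar b_\kappa(z)$ the mean of $b(z,(\cdot,e_\kappa))$ over the corridor $\kappa$. Then $z^N$ converges in law in $\mathcal C([0,1],\cN)$ to the solution of
\[
\dd z=\sum_\kappa\sqrt{\gamma_\kappa}\;\bar b_\kappa(z)\circ\dd B^\kappa,
\]
where the $B^\kappa$ are independent standard Brownian motions.
\end{theorem}

The absence of a drift is due to a symmetry: corridors are crossed from either side at the same rate. It can fail for other billiards. The next statement concerns collision maps $\Psi$. The coupling is then defined on the collision space, and $\Phi_ty$ is replaced by $\Psi^{\lfloor t\rfloor}y$ in \eqref{eq.slow}.

\begin{theorem}[Section \ref{sec.examples} below]\label{thm.three}
\emph{(i)} Consider the table enclosed by three mutually tangent unit discs. For a cusp $i$ and $\varphi\in(0,\pi)$, let $b_i(\varphi)$ be the average of $b(\cdot,y)$ over the two walls, where $y$ is based at the vertex and its velocity makes the angle $\varphi$ with the axis pointing into the cusp. Put $\nu(\dd\varphi)=\sqrt{\sin\varphi}\,\dd\varphi$. Then $z^N$ converges in law to the solution of
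\[
\dd z=\sum_{i=1}^3\Big(\frac1{2\sqrt\pi}\int b_i(\varphi)\,\nu(\dd\varphi)\circ\dd B^i
+\frac1{8\pi}\iint_{\varphi<\varphi'}\big[b_i(\varphi),b_i(\varphi')\big]\,\nu(\dd\varphi)\nu(\dd\varphi')\,\dd s\Big).
\]
\emph{(ii)} For a Bunimovich stadium, the limit solves $\dd z=\varsigma\,\bar b(z)\circ\dd B$. Here $\bar b$ is the mean of $b$ over the perpendicular collisions with the flat sides, and $\varsigma>0$ depends only on the table.
\end{theorem}

Our strategy is the one used by Perruchaud \cite{P} for kinetic random motions of unit speed. Mixing of the velocity gives tightness of the rough path lift in Euclidean space, a symmetry rules out a drift in the area, and the continuity of the It\^o--Lyons map transfers the result to manifolds. The velocity in \cite{P} mixes exponentially fast, and tightness holds in H\"older norms. Here the correlations are not integrable, and the long flights make the H\"older norms diverge. We therefore apply mixing to blocks of flights, and work in $p$-variation with first moments only. The logarithm in $a_N$ then becomes useful, because it makes every square integrable correction disappear. The only drift left in the area is created inside single long flights.

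We also use Gordin's martingale approximation \cite{Go}, and the expansion of a general coupling into an infinite dimensional rough path, as in \cite{KM2}. Area drifts produced by excursions appear in \cite{LS} for the usual scaling, and the shape of long excursions governs the stable limits of \cite{CKM}. Independent increments are covered by \cite{Che}. We do not treat feedback of $z$ on the billiard, nor rates of convergence.

\medskip

The article is organised as follows. Section \ref{sec.mixing} describes the long flights and derives the consequences of mixing. Section \ref{sec.proof} proves tightness, identifies the limit, and deduces Theorem \ref{thm.two}. Section \ref{sec.more} states a general theorem and applies it to the other examples.

\section{Mixing properties of the flights}\label{sec.mixing}

Throughout, $v$ is a centred $\beta$-H\"older observable with values in $\R^d$, and $\|v\|$ is its H\"older norm. Constants in $\lesssim$ may depend on the table and on $\beta$, $p$, $d$, but not on $v$. The proofs use only four properties of the system, named (T), (P), (I) and (Y) below.

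\subsection{Long flights}

Let $f:X\to X$ be the collision map, $\mu$ its invariant probability, and $R$ the free flight time, with mean $\bar R$. The flow is the suspension of $f$ under $R$, and $\inf R>0$. Set
\[
V(x):=\int_0^{R(x)}v(\Phi_tx)\,\dd t,\qquad
\VV(x):=\iint_{0<s<t<R(x)}v(\Phi_sx)\otimes v(\Phi_tx)\,\dd s\,\dd t .
\]

\begin{itemize}
\item[(T)] \emph{Tails.} Each flight has a type $\iota(x)$ in a finite set containing $0$. We have $R\one_{\iota=0}\in L^q(\mu)$ for some $q>2$. For $i\neq0$ there is $c_i>0$ with $\mu(R>t,\iota=i)\sim\bar Rc_it^{-2}$.
\item[(P)] \emph{Profiles.} For $i\ne0$ there is $g_i:[0,1]\to\R^d$, linear in $v$ and bounded by $\|v\|$, such that
\[
\sup_{s\in[0,1]}\Big|\frac1R\int_0^{sR}v(\Phi_tx)\,\dd t-\int_0^sg_i\Big|\longrightarrow0
\quad\text{as } R=R(x)\to\infty\text{ with }\iota(x)=i .
\]
\item[(I)] \emph{Isolation.} For every $K>0$ there is $\delta>0$ such that
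\[
\mu(\mathcal B\cap\{R>t\})=O(t^{-2-\delta}),\qquad \mathcal B:=\Big\{\max_{1\le|j|\le K\log R}R\circ f^j>R^{1-\delta}\Big\}.
\]
\end{itemize}
Sums over $i$ run over the nonzero types. We put
\begin{equation}\label{eq.Gamma}
I_i:=\int_0^1g_i,\qquad G_i:=\iint_{s<s'}g_i(s)\otimes g_i(s')\,\dd s\,\dd s',\qquad \Gamma:=\sum_ic_iG_i .
\end{equation}
The paths in (P) are uniformly Lipschitz, so an integration by parts gives
\begin{equation}\label{eq.profile}
V=RI_i+o(R),\qquad \VV=R^2G_i+o(R^2)\qquad\text{on flights of type }i\neq0 .
\end{equation}

For the Lorentz gas, (I) is due to Sz\'asz and Varj\'u \cite[Lemma 16]{SV}; see also \cite{CZ}. The other two properties are geometric.

\begin{lemma}\label{lem.lorentz}
The Lorentz gas satisfies \emph{(T)} and \emph{(P)}, with two types $(\kappa,\pm)$ per corridor and $c_{\kappa,\pm}=\gamma_\kappa/2$. Moreover $g_{\kappa,-}(s)=g_{\kappa,+}(1-s)$, and $\Gamma=\frac12\sum_\kappa\gamma_\kappa I_\kappa\otimes I_\kappa$.
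\end{lemma}

\begin{proof}
Every long enough flight crosses a corridor $\kappa$, at a small angle $\varphi$ with $e_\kappa$ \cite{Bl,SV}. Each side of the strip is touched by a scatterer in every period. So the flight spends a bounded time outside the strip, and $R=w_\kappa/\sin\varphi+O(1)$. Its type is $(\kappa,\pm)$, the sign recording the side through which it enters. This is determined by the two scatterers of the plane that the flight joins. We give type $0$ to the flights joining scatterers at distance less than a large constant.

For $A\subset X$, the number $\mu(A)/\bar R$ is the mean number of flights starting in $A$ per unit time. Trajectories enter $\kappa$ through a given side, at an angle less than $\varphi$, at the rate $\ell_\kappa(1-\cos\varphi)/(2\pi|Q|)$. Taking $\varphi\sim w_\kappa/t$ gives (T).

Let $g_{\kappa,+}(s)$ be the mean of $v(\cdot,e_\kappa)$ over the closed line at relative height $s$ in the strip. The direction of the flight is $e_\kappa+O(1/R)$. Its height is affine in time and changes by $O(1/R)$ during one period. Summing over periods gives (P), with $g_{\kappa,-}(s)=g_{\kappa,+}(1-s)$. Hence $G_{\kappa,+}+G_{\kappa,-}=I_\kappa\otimes I_\kappa$.
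\end{proof}

\subsection{Blocks of flights}

Mixing enters through the following coding.

\begin{itemize}
\item[(Y)] There are an invertible ergodic system $(\Omega,\PP,F)$, a countably valued \emph{label} $\xi$ on $\Omega$, a positive integer function $\sigma$ of the label, a map $\pi:\Omega\to X$ with $\pi\circ F=f^\sigma\circ\pi$, and $\theta\in(0,1)$, with the properties below. We write $\xi_k=\xi\circ F^k$, $\cF_k$ for the $\sigma$-algebra generated by $(\xi_l)_{l\le k}$, and $x_j=f^j\pi(\omega)$.
\begin{itemize}
\item[(Y1)] The variable $\sigma$ has an exponential tail, and $\E\sum_{j<\sigma}h(x_j)=\E\sigma\int h\,\dd\mu$ for all $h\ge0$.
\item[(Y2)] The sequence $(\xi_k)_{k\ge0}$ is the itinerary of a Gibbs--Markov map with full branches. In particular, if $k\ge1$ and $Z$ is a function of $(\xi_l)_{l\ge k}$, then $|\E[Z|\cF_0]-\E Z|\lesssim\theta^k\E|Z|$.
\item[(Y3)] Suppose $\omega$ and $\omega'$ have the same labels $\xi_k$ for $|k|\le n$, where $n\ge0$. Then for $j<\sigma$,
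\[
\iota(x_j)=\iota(x_j'),\quad|R(x_j)-R(x_j')|\lesssim1,\quad|V(x_j)-V(x_j')|\lesssim\|v\|\theta^nR(x_j).
\]
\end{itemize}
\end{itemize}
For the Lorentz gas, $\Omega$ is the natural extension of the base of the Young tower \cite{Y}, constructed for infinite horizon by Chernov \cite{Ch}; see also \cite{SV}. Properties (Y1) and (Y2) are part of that construction. Two orbits as in (Y3) hit the same scatterers of the plane up to translation, and their collision points $x_j,x_j'$, for $j\le\sigma$, are exponentially close in $n$. Two segments with close endpoints are close along their whole length, which gives (Y3).

We call the first $\sigma$ flights a \emph{block}. Its duration, increment and iterated integral are
\[
T:=\sum_{j<\sigma}R(x_j),\qquad W:=\sum_{j<\sigma}V(x_j),\qquad
\WW:=\sum_{j<\sigma}\VV(x_j)+\sum_{j<j'<\sigma}V(x_j)\otimes V(x_{j'}).
\]
By (Y1), $\E T=\bar R\,\E\sigma$ and $\E W=0$. Let $r_j$ be the supremum of $R(x_j)$ over the points with a given label. Then $\Lambda:=\sum_{j<\sigma}r_j$ is a function of the label, and $T\le\Lambda\lesssim T$.

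\begin{lemma}\label{lem.tail}
The variable $U:=\sum_{j<j'<\sigma}R(x_j)R(x_{j'})$ is integrable, and as $t\to\infty$,
\begin{equation}\label{eq.tail}
\E[\Lambda^2;\Lambda\le t]\lesssim\log t,\qquad\PP(\Lambda>t)=o(t^{-2}\log t).
\end{equation}
\end{lemma}

\begin{proof}
Choose $K$ so that $\sigma^2e^{2\sigma/K}$ is integrable. Let $\rho=R(x_J)$ be the longest flight of the block. If $\sigma>K\log\rho$, then $U\le\sigma^2\rho^2\le\sigma^2e^{2\sigma/K}$. Otherwise all the flights of the block are within $K\log\rho$ steps of $x_J$, so $U\le K^2h(x_J)$ with $h=R^2(\log R)^2(R^{-\delta}+\one_{\mathcal B})$. This function is $\mu$-integrable by (T) and (I). Hence $\E U<\infty$ by (Y1).

Next, $T^2\le\rho^2+3U$, and $\PP(\rho>t)\le\E\sigma\;\mu(R>t)\lesssim t^{-2}$. So $\PP(T>t)\lesssim t^{-2}$, which implies \eqref{eq.tail}.
\end{proof}

Note that \eqref{eq.tail} gives $\E[\Lambda;\Lambda>t]=o(t^{-1}\log t)$. For a function $Z$ on $\Omega$, write
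\[
Z_k:=Z\circ F^k,\qquad\la Z\ra_n:=\Big(\sum_{k=0}^n|Z_k|^2\Big)^{1/2}.
\]
We say that $Z$ is \emph{negligible} if for every $\eps>0$ there is $Z^\eps\in L^2$ with $|Z|\le\eps\Lambda+Z^\eps$. In that case $\sqrt{\Lambda|Z|}$ is negligible too. The flights of type $0$ are negligible: by H\"older's inequality, (T) and (Y1),
\begin{equation}\label{eq.zero}
\E\Big(\sum_{j<\sigma}R\one_{\iota=0}(x_j)\Big)^2\le\E\sum_{j<\sigma}\sigma\,R^2\one_{\iota=0}(x_j)<\infty .
\end{equation}

\begin{lemma}\label{lem.size}
We have $\E\la\Lambda\ra_n\lesssim a_n$ and $\E\max_{k\le n}\Lambda_k=o(a_n)$. If $Z$ is negligible, then $\E\la Z\ra_n=o(a_n)$.
\end{lemma}

\begin{proof}
For fixed $\eps>0$ we have $n\,\E[\Lambda;\Lambda>\eps a_n]=o(a_n)$. This gives the bound on the maximum. Splitting $\Lambda$ at the level $a_n$,
\[
\E\la\Lambda\ra_n\le\big((n+1)\E[\Lambda^2;\Lambda\le a_n]\big)^{1/2}+(n+1)\E[\Lambda;\Lambda>a_n]\lesssim a_n .
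\]
Finally, $\E\la Z\ra_n\le\eps\,\E\la\Lambda\ra_n+\sqrt{n+1}\,\|Z^\eps\|_{L^2}$, and $\sqrt n=o(a_n)$.
\end{proof}

\subsection{Consequences of mixing}

The next two results replace the Green--Kubo formula. Convergence in $s$ is uniform on compact sets.

\begin{lemma}\label{lem.lln}
Let $Y$ be a function of the label with $0\le Y\le\Lambda^2$ and $\E[Y;\Lambda\le t]\sim2c\log t$. Then $a_n^{-2}\sum_{k<ns}Y_k\to cs$ in probability.
\end{lemma}

\begin{proof}
By \eqref{eq.tail} we can choose $\eps_n\to0$, with $\eps_n\ge1/\log n$, such that $n\PP(\Lambda>\eps_na_n)\to0$. We may therefore replace $Y$ by $Y'=Y\one_{\Lambda\le\eps_na_n}$, whose mean is equivalent to $c\log n$. For fixed $s$, (Y2) bounds the variance of the sum by a multiple of
\[
n\E[Y'^2]\le n\eps_n^2a_n^2\,\E Y'=o(a_n^4).
\]
This proves convergence for each $s$. It is uniform because the sums increase with $s$.
\end{proof}

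\begin{proposition}\label{prop.area}
We have $a_n^{-2}\sum_{k<ns}\WW_k\to s\,(\E T)\,\Gamma$ in probability.
\end{proposition}

\begin{proof}
Let $Y^i:=\sum_{j<\sigma}r_j^2\one_{\iota(x_j)=i}$. Since $r_j-R(x_j)$ is bounded, (T) and (Y1) give
\[
\E\sum_{j<\sigma}r_j^2\one_{\iota(x_j)=i,\;r_j\le t}\sim2c_i(\E T)\log t .
\]
The left side differs from $\E[Y^i;\Lambda\le t]$ by at most $t\,\E[\Lambda;\Lambda>t]=o(\log t)$. So Lemma \ref{lem.lln} applies to $Y^i$, with $c=c_i\E T$.

By \eqref{eq.profile} and \eqref{eq.zero}, for every $\eps>0$ the difference $\sum_{j<\sigma}\VV(x_j)-\sum_iY^iG_i$ is bounded by $\eps\Lambda^2$ plus an integrable function. The remaining part of $\WW$ is bounded by $\|v\|^2U$, which is integrable. Thus $|\WW-\sum_iY^iG_i|$ is the square of a negligible function, and Lemma \ref{lem.size} concludes.
\end{proof}

The increments $W_k$ have infinite variance in general. They nevertheless differ from martingale increments by a term which is small in quadratic variation.

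\begin{proposition}\label{prop.mart}
We can write $W=m+\chi-\chi\circ F$, where $m$ is integrable and $\cF_0$-measurable, $\E[m|\cF_{-1}]=0$, and
\[
\E\la\chi\ra_n\lesssim\|v\|a_n,\qquad\E\la\chi\ra_n=o(a_n).
\]
\end{proposition}

\begin{proof}
Let $D$ be the oscillation of $W$ over the points with a given label. By (Y3), \eqref{eq.profile} and \eqref{eq.zero}, $D$ is negligible. So is $\Lambda':=\sqrt{\|v\|\Lambda D}$, and $\Lambda'\lesssim\|v\|\Lambda$. If $\omega$ and $\omega'$ have the same labels for $|k|\le n$, then
\begin{equation}\label{eq.local}
|W(\omega)-W(\omega')|\lesssim\min\big(\|v\|\theta^n\Lambda,D\big)\le\theta^{n/2}\Lambda'(\omega).
\end{equation}
Define
\[
\chi:=\sum_{k\ge0}\E[W_k|\cF_{-1}]-\sum_{k<0}\big(W_k-\E[W_k|\cF_{-1}]\big).
\]
For $k<0$, \eqref{eq.local} bounds the $k$-th term by a multiple of $\theta^{|k|/2}\Lambda'_k$. For $k\ge0$, put $n=\lfloor k/2\rfloor$ and $\widetilde W=\E[W_k|\xi_{k-n},\dots,\xi_{k+n}]$. Then $|W_k-\widetilde W|\lesssim\theta^{n/2}\Lambda'_k$. By (Y2),
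\[
\E[\Lambda'_k|\cF_{-1}]\lesssim\|v\|,\qquad\big|\E[\widetilde W|\cF_{-1}]\big|\lesssim\|v\|\theta^{k-n}.
\]
Both series therefore converge in $L^1$, and $|\chi|\lesssim\|v\|+\sum_{k<0}\theta^{|k|/2}\Lambda'_k$. Minkowski's inequality and stationarity give $\E\la\chi\ra_n\lesssim\|v\|\sqrt n+\E\la\Lambda'\ra_n$, and both estimates follow from Lemma \ref{lem.size}. Finally,
\[
m:=W-\chi+\chi\circ F=\sum_{k\in\mathbb Z}\big(\E[W_k|\cF_0]-\E[W_k|\cF_{-1}]\big)
\]
has the required properties.
\end{proof}

\section{Proof of the main results}\label{sec.proof}

We refer to \cite{FV} for rough paths. The lift $\bX=(X,\XX)$ of a Lipschitz path is given by $X_{s,t}=X_t-X_s$ and $\XX_{s,t}=\int_s^tX_{s,u}\otimes\dd X_u$. For $2<p<3$, its $p$-variation is
\[
\|\bX\|_p:=\sup\Big(\sum\big(|X_{s,t}|^p+|\XX_{s,t}|^{p/2}\big)\Big)^{1/p},
\]
the supremum being over partitions. We denote by $\mathbf B^\Gamma$ the rough path over a Brownian motion $B$ of covariance $\Gamma+\Gamma^*$ whose second level is the It\^o integral $\int_s^tB_{s,u}\otimes\dd B_u$ plus $(t-s)\Gamma$. It is the Stratonovich lift exactly when $\Gamma$ is symmetric.

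\subsection{Tightness of the lifts}

In this subsection $y=\pi(\omega)$, with $\omega$ of law $\PP$, and $\bX^N$ is the lift of $X^N$ on $[0,2]$. Let $(X,\XX)$ be the lift of the unscaled path $t\mapsto\int_0^tv(\Phi_uy)\,\dd u$, and let $t_k=T_0+\dots+T_{k-1}$. For $k\le l$, set
\[
S_{k,l}:=X_{t_k,t_l},\qquad M_{k,l}:=\sum_{k\le h<l}m_h,\qquad\MM_{k,l}:=\sum_{k\le h<l}M_{k,h}\otimes m_h .
\]
Chen's relation gives $\XX_{t_k,t_l}=\sum_{k\le h<l}(\WW_h+S_{k,h}\otimes W_h)$. Substituting Proposition \ref{prop.mart} and summing by parts, we obtain
\begin{equation}\label{eq.key}
\begin{aligned}
S_{k,l}&=M_{k,l}+\chi_k-\chi_l,\\
\XX_{t_k,t_l}&=\MM_{k,l}+\sum_{k\le h<l}\WW_h
+\sum_{k\le h<l}\big(W_h\otimes\chi_{h+1}-\chi_h\otimes m_h\big)+\chi_k\otimes M_{k,l}-S_{k,l}\otimes\chi_l .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem.tight}
For every $p\in(2,3)$, we have $\sup_{N\ge2}\E\|\bX^N\|_p\lesssim\|v\|$.
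\end{lemma}

\begin{proof}
Let $n=\lceil2N/\inf R\rceil$, so that $t_n\ge2N$ and $a_n\lesssim a_N$. Put
\[
H:=\|v\|\la\Lambda\ra_{n+1}+\la\chi\ra_{n+1}.
\]
Then $\la W\ra_n+\la m\ra_n\lesssim H$, and $\E H\lesssim\|v\|a_N$ by Lemma \ref{lem.size} and Proposition \ref{prop.mart}.

Let $H'$ be the $p$-variation of $(M,\MM)$ on $\{0,\dots,n\}$. The Burkholder--Davis--Gundy inequality of Chevyrev and Friz \cite[Section 4]{CF} bounds the expected $p$-variation of the piecewise linear lift of a martingale by a multiple of the expected square root of its quadratic variation. That lift differs from $\MM$ by $\frac12\sum m_h\otimes m_h$, whose total variation is at most $\la m\ra_n^2$. Hence $\E H'\lesssim\E\la m\ra_n\lesssim\|v\|a_N$.

Consider first partitions made of times $t_k$. By \eqref{eq.key}, the $p$-variation of $S$ is at most $H'+2\la\chi\ra_n$. The two sums in the second line of \eqref{eq.key} have total variation $\lesssim H^2$, by the Cauchy--Schwarz inequality. For a partition $(k_i)$, the same inequality gives
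\[
\sum_i|\chi_{k_i}\otimes M_{k_i,k_{i+1}}|^{p/2}\le\la\chi\ra_n^{p/2}\,H'^{\,p/2},
\]
and the last term of \eqref{eq.key} is treated alike. So along such partitions the $p$-variation of the lift is $\lesssim H+H'$.

In a general partition, split each interval into a union of whole blocks and at most two pieces, each contained in one block. By Chen's relation this costs a constant factor. Since the speed is at most $\|v\|$, the pieces contribute at most a multiple of $\|v\|^p\sum_{k\le n}T_k^p\le H^p$ to the sum. Thus $a_N\|\bX^N\|_p\lesssim H+H'$.
\end{proof}

\subsection{Identification of the limit}

Call the law of $y$ \emph{admissible} if the last collision before $y$ has a law absolutely continuous with respect to $\mu$. Every absolutely continuous law is admissible.

\begin{theorem}\label{thm.rough}
For every admissible law and $2<p<3$, the lifts $\bX^N$ converge in law to $\mathbf B^\Gamma$ in the $p$-variation topology on $[0,1]$.
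\end{theorem}

\begin{proof}
\emph{The martingale.} We first work under $\PP$. By Lemma \ref{lem.size} and Proposition \ref{prop.mart}, $\E\max_{k\le n}|m_k|=o(a_n)$. By the same results and the Cauchy--Schwarz inequality,
\[
\sum_{k<ns}m_k\otimes m_k=\sum_{k<ns}W_k\otimes W_k+o(a_n^2)\quad\text{in probability.}
\]
Since $W\otimes W=\WW+\WW^*$, Proposition \ref{prop.area} shows that this sum, divided by $a_n^2$, tends to $s(\E T)(\Gamma+\Gamma^*)$. By the martingale invariance principle \cite[Theorem 7.1.4]{EK}, $a_n^{-1}M_{0,\lfloor ns\rfloor}$ converges in law to a Brownian motion $\widetilde B$ of covariance $(\E T)(\Gamma+\Gamma^*)$. The largest jump of these martingales is bounded in $L^1$. Therefore $a_n^{-2}\MM_{0,\lfloor ns\rfloor}$ converges jointly to the It\^o integral $\int_0^s\widetilde B\otimes\dd\widetilde B$; see \cite[Section VI.6]{JS}.

\emph{Uniform convergence.} Take $k=0$ and $l=\lfloor ns\rfloor$ in \eqref{eq.key}. The terms containing $\chi$ are $o(a_n)$ in the first line and $o(a_n^2)$ in the second, in probability and locally uniformly in $s$. Proposition \ref{prop.area} then gives
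\[
\big(a_n^{-1}X_{0,t_{\lfloor ns\rfloor}},\;a_n^{-2}\XX_{0,t_{\lfloor ns\rfloor}}\big)\Longrightarrow\Big(\widetilde B_s,\;\int_0^s\widetilde B\otimes\dd\widetilde B+s(\E T)\Gamma\Big).
\]
We have $t_k/k\to\E T$ almost surely and $\max_{k\le n}T_k=o(a_n)$ in probability. Changing time, we conclude that $\bX^N$ converges in law to $\mathbf B^\Gamma$ in the uniform topology.

\emph{Other initial laws.} By Chen's relation, replacing $y$ by $\Phi_uy$ changes $\bX^N_{0,\cdot}$ by at most a multiple of $\eta(\eta+\sup|X^N|)+\eta$ in the uniform norm on $[0,1]$, where $\eta=\|v\|u/a_N$ and $u\le N$. Taking $u=T$, we see that $\bX^N\circ F-\bX^N$ tends to $0$ in probability. Since $F$ is ergodic, the convergence in law then holds under every $\PP'\ll\PP$, by \cite[Theorem 1]{Z}. By (Y1), any admissible law is that of $\Phi_u\pi(\omega)$, where $\omega$ has such a law $\PP'$ and $u\in[0,T)$ is random. The estimate on shifts gives uniform convergence for this law too.

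\emph{The rough path topology.} Fix $p'\in(2,p)$. By Lemma \ref{lem.tight}, the $p'$-variations on $[0,2]$ are tight under $\PP$, hence under $\PP'$. When $u\le N$, they bound those of the shifted paths on $[0,1]$. Uniform convergence and tightness of the $p'$-variations imply convergence in $p$-variation, by interpolation \cite[Chapter 8]{FV}.
\end{proof}

By Lemma \ref{lem.lorentz}, $\Gamma$ is symmetric for the Lorentz gas, and Theorem \ref{thm.one} follows.

\subsection{From the driving path to the slow variable}

Expand $b(\cdot,y)$ in the eigenfields of a connection Laplacian on $\cN$. Their $\mathcal C^4$ norms grow polynomially, and the H\"older norms of the coefficients decay faster than any power. After rescaling,
\[
b(z,y)=\sum_{j\ge1}A_j(z)v^j(y),\qquad\|A_j\|_{\mathcal C^4}\le1,\qquad\sum_j\|v^j\|^{1/2}<\infty,
\]
with centred $v^j$. Equation \eqref{eq.slow} becomes $\dd z^N=\sum_jA_j(z^N)\,\dd X^{N,j}$. Let $z^{N,J}$ solve the equation in which only the terms $j\le J$ are kept.

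By Theorem \ref{thm.rough} and the continuity of the It\^o--Lyons map, $z^{N,J}$ converges in law, as $N\to\infty$, to the solution driven by $\mathbf B^\Gamma$. This is the diffusion with generator $\sum_{j,k\le J}\Gamma^{jk}A_jA_k$; see \cite[Chapters 12 and 17]{FV}. Let $b_i(s):=\sum_jg_i^j(s)A_j$ be the profile of $b$, and $\bar b_i:=\int_0^1b_i(s)\,\dd s$. By \eqref{eq.Gamma}, that diffusion solves
\begin{equation}\label{eq.sde}
\dd z=\sum_i\sqrt{c_i}\;\bar b_i(z)\circ\dd B^i+\frac12\sum_ic_i\Big(\iint_{u<u'}[b_i(u),b_i(u')](z)\,\dd u\,\dd u'\Big)\dd s,
\end{equation}
with the profiles truncated to $j\le J$. The truncated coefficients converge in $\mathcal C^3$ as $J\to\infty$, so these diffusions converge to the solution of \eqref{eq.sde}.

It remains to compare $z^N$ with $z^{N,J}$. Embed $\cN$ in a Euclidean space and extend the $A_j$ with uniform bounds. We view $X^N$ as a path in $\ell^1$, whose projective tensor square is $\ell^1(\mathbb N^2)$. Lemma \ref{lem.tight}, applied to the pair $(v^j/\|v^j\|,v^k/\|v^k\|)$, gives
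\[
\E\|X^{N,j}\|_{p\text{-var}}\lesssim\|v^j\|,\qquad
\E\|\XX^{N,jk}\|_{p/2\text{-var}}^{1/2}\lesssim\|v^j\|^{1/2}\|v^k\|^{1/2}.
\]
Both bounds are summable. By subadditivity of the square root, the $\ell^1$-valued lifts are bounded in probability, and their $p$-variation distance to their truncations tends to $0$ in probability as $J\to\infty$, uniformly in $N$. These two facts pass from $\PP$ to any admissible law, for large $N$, as in the last step of the previous proof. The It\^o--Lyons map for drivers in a Banach space is uniformly continuous on bounded sets \cite[Chapter 5]{LCL}. Hence, for every $\eps>0$,
\[
\lim_{J\to\infty}\limsup_{N\to\infty}\ \mathrm{Prob}\Big(\sup_{s\le1}|z^N_s-z^{N,J}_s|>\eps\Big)=0 ,
\]
and $z^N$ converges in law to the solution of \eqref{eq.sde}.

For the Lorentz gas, the types $(\kappa,+)$ and $(\kappa,-)$ have equal rates and reversed profiles. Their drifts in \eqref{eq.sde} cancel, and their noises combine into $\sqrt{\gamma_\kappa}\,\bar b_\kappa\circ\dd B^\kappa$. This proves Theorem \ref{thm.two}.

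As an illustration, let $\cN$ be the orthonormal frame bundle of a closed surface, and $b(z,y)$ the horizontal lift at $z$ of the velocity of $y$. Then $z^N$ is the Cartan development of the rescaled billiard trajectory. Its projection on the surface converges to the anisotropic Brownian motion of \cite{P}, with covariance $\sum_\kappa\gamma_\kappa e_\kappa\otimes e_\kappa$.

\section{Beyond the Lorentz gas}\label{sec.more}

\subsection{A general statement}

Let now $\Phi$ be the suspension of any invertible ergodic system $(X,f,\mu)$ under an integrable roof $R$ with $\inf R>0$. Observables and couplings are H\"older functions on a metric space into which the suspension is mapped. In the stadium, long flights come in clusters and (I) fails. We therefore allow the following alternative.

\begin{itemize}
\item[(A)] \emph{Alignment.} For each $v$, the vectors $I_i$ are all equal to a single vector $I$. The times $R(x_j)$, $j<\sigma$, depend only on the label. For some $\varsigma>0$, the sums $a_n^{-1}\sum_{k<n}(R\circ f^k-\bar R)$ converge in law to a centred Gaussian of variance $\bar R\varsigma^2$.
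\end{itemize}

\begin{theorem}\label{thm.general}
Assume \emph{(T)}, \emph{(P)} and \emph{(Y)}, and let the initial law be admissible.

Under \emph{(I)}, $\bX^N$ converges to $\mathbf B^\Gamma$ with $\Gamma$ as in \eqref{eq.Gamma}, and $z^N$ converges to the solution of \eqref{eq.sde}.

Under \emph{(A)}, the same holds with
\[
\Gamma=\tfrac12\varsigma^2I\otimes I+\sum_ic_i\big(G_i-\tfrac12I\otimes I\big),
\]
and with the noise in \eqref{eq.sde} replaced by $\varsigma\,\bar b(z)\circ\dd B$, where $\bar b$ is the common value of the $\bar b_i$.
\end{theorem}

\begin{proof}
The first case is what Sections \ref{sec.mixing} and \ref{sec.proof} prove. Property (I) was used there only to obtain \eqref{eq.tail} and to discard the cross terms in Proposition \ref{prop.area}. We redo these two steps under (A), where $\Lambda=T$. The first follows the approach of \cite{LMM}.

\emph{The tail.} Let $Z=T-\bar R\sigma$, a centred function of the label. Then $\sum_{k<n}Z_k$ is the Birkhoff sum of $R-\bar R$ over the first $\sum_{k<n}\sigma_k$ flights. By (Y2), this number of flights is $n\E\sigma+O(\sqrt n)$ in probability. By the ergodic theorem in both time directions, replacing it by $\lfloor n\E\sigma\rfloor$ changes the sum by $o(\sqrt n)$ in probability. The limit theorem in (A) also holds under $\pi_*\PP\ll\mu$, by \cite{Z}. So $a_n^{-1}\sum_{k<n}Z_k$ converges to a centred Gaussian of variance $\varsigma^2\E T$. In particular $Z\notin L^2$.

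Gou\"ezel \cite{G10} proved that if the normalised Birkhoff sums of a locally constant function $Z\notin L^2$ over a mixing Gibbs--Markov map have a nondegenerate limit, then the sums of independent copies of $Z$ have the same limit. The classical criterion for independent variables gives
\[
\E[Z^2;|Z|\le t]\sim2\varsigma^2(\E T)\log t,\qquad\PP(|Z|>t)=o(t^{-2}\log t).
\]
The functions $T\wedge t$ and $|Z|\wedge t$ differ by at most $\bar R\sigma$, which has an exponential tail. So both estimates hold for $T$. This proves \eqref{eq.tail}, and Lemma \ref{lem.lln} applies to $Y=T^2$ with $c=\varsigma^2\E T$.

\emph{The cross terms.} By \eqref{eq.profile} and \eqref{eq.zero}, the function $Z'=\sum_{j<\sigma}|V(x_j)-R(x_j)I|$ is negligible. We have
\[
\sum_{j<j'<\sigma}V(x_j)\otimes V(x_{j'})=U\,I\otimes I+O(\Lambda Z'),
\]
and $2U-T^2+\sum_iY^i$ is integrable by \eqref{eq.zero}. Up to the square of a negligible function, $\WW$ therefore equals $\frac12T^2I\otimes I+\sum_iY^i(G_i-\frac12I\otimes I)$. Proposition \ref{prop.area} follows with the new value of $\Gamma$. Its symmetric part is $\frac12\varsigma^2I\otimes I$ and its antisymmetric part is unchanged, which gives the stated equation for $z$.
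\end{proof}

\subsection{Examples}\label{sec.examples}

In each example, $f$ is the first return of a map $\Psi$ to a set $X$, the roof $R$ is the return time, and observables are constant on unit time intervals. For $A\subset X$, the number $\mu(A)/\bar R$ is the frequency of visits to $A$ per iterate of $\Psi$. We quote the existence of a Young tower with exponential tails for $f$. On these towers, orbits as in (Y3) have the same return times and stay exponentially close in $n$ at all intermediate iterates of $\Psi$. This gives (Y) for H\"older observables; see \cite{LMM} for this framework.

\subsubsection{Cusps}
Consider the table of Theorem \ref{thm.three}(i), whose perimeter is $\pi$. The set $X$ is obtained by deleting the long series of collisions inside the cusps. The tower is constructed in \cite{CM}. Property (I) is proved in \cite{CZ}, negative times following from reversibility. The type of a long series is its cusp, and short returns have type $0$. We check (T) and (P) with the adiabatic invariant of \cite{CM,BCD}.

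Near the vertex, the walls are the graphs of $\pm h(u)$, with $h(u)=1-\sqrt{1-u^2}$. Successive collisions alternate between them. Let $u_k$ be the abscissa of the $k$-th collision, and $\varphi_k$ the angle between the outgoing velocity and the axis pointing into the cusp. Then
\[
\varphi_{k+1}-\varphi_k=2\arcsin u_{k+1},\qquad u_{k+1}-u_k=-\big(h(u_k)+h(u_{k+1})\big)\cot\varphi_k .
\]
Let $u_*=\min_ku_k$, which is attained where $\varphi_k$ crosses $\pi/2$. Each collision increases $\varphi$ by at least $2u_*$, so $R\to\infty$ forces $u_*\to0$.

Fix $\delta>0$. While $\varphi_k\in[\delta,\pi-\delta]$ and $u_k$ is small, the increments of $\varphi_k$ and $\log u_k$ are $2u_k+O_\delta(u_k^2)$ and $-u_k\cot\varphi_k+O_\delta(u_k^2)$. Hence the increment of $\log(u_k^2\sin\varphi_k)$ is $O_\delta(u_k)(\varphi_{k+1}-\varphi_k)$. Summing in both directions from the deepest collision, we get
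\[
u_k^2\sin\varphi_k=u_*^2\big(1+O_\delta(u_*)\big)
\]
in this range. The number of collisions with $\varphi_k$ in an interval $J\subset[\delta,\pi-\delta]$ is thus equivalent to $\nu(J)/(2u_*)$. At most $\delta/u_*+O(1)$ collisions have $\varphi_k\notin[\delta,\pi-\delta]$. Letting $\delta\to0$, we obtain $R\sim|\nu|/(2u_*)$, where $|\nu|$ is the total mass of $\nu$.

The angles increase with time, so (P) holds too. At the time $s=\nu([0,\varphi])/|\nu|$, the profile is the average of $v$ over the two walls, at the vertex and at the angle $\varphi$.

A series has $u_*<u$ when it crosses the transversal segment of abscissa $u$, whose length is equivalent to $u^2$. The inward flux through a segment is twice its length, and the total flux through the boundary is $2\pi$. Such series therefore have frequency equivalent to $u^2/\pi$. This gives (T), with $c_i=|\nu|^2/(4\pi)$. Equation \eqref{eq.sde} is now that of Theorem \ref{thm.three}(i).

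The drift does not vanish in general. Take $b=v^1A_1+v^2A_2$, where $v^1$ and $v^2$ have profiles $1$ and $\cos\varphi$ at one cusp and vanish at the others. The drift is
\[
\frac1{8\pi}\Big(\iint_{\varphi<\varphi'}(\cos\varphi'-\cos\varphi)\,\nu(\dd\varphi)\nu(\dd\varphi')\Big)[A_1,A_2],
\]
and the integral is negative. Here $X^{N,2}$ tends to $0$, yet $A_2$ appears in the limit. So the invariance principle alone does not determine the homogenised equation.

\subsubsection{The stadium}
Let $X$ be the set of collisions on a semicircle whose previous collision is not on the same semicircle. The tower is constructed in \cite{M,BG}, and the limit theorem for $R$ required in (A) comes from \cite{BG}; see also \cite{LMM}. Long returns either slide along a semicircle or bounce between the flat sides. By \cite{BG}, the sliding ones have tail $O(t^{-3})$, and the bouncing ones have tail equivalent to a multiple of $t^{-2}$. We give the latter the type $+$ or $-$ according to their direction of travel, and type $0$ to all other returns. By the symmetry of the table, $c_+=c_-$.

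During a bouncing return the collisions alternate between the two sides, are equally spaced, and are within $O(1/R)$ of perpendicular. So (P) holds, with $g_+(s)$ the average of $v$ over the two perpendicular collisions at relative abscissa $s$, and $g_-(s)=g_+(1-s)$. Both profiles have the same mean, so (A) holds. Their drifts cancel, and Theorem \ref{thm.general} gives Theorem \ref{thm.three}(ii).

\subsubsection{The critical intermittent map}
Let $\Psi(x)=x(1+\sqrt{2x})$ on $[0,\frac12]$ and $\Psi(x)=2x-1$ on $(\frac12,1]$. In the Liverani--Saussol--Vaienti family, this map separates the ones treated in \cite{KKM} from those treated in \cite{CFKM}. The first return to $(\frac12,1]$ is Gibbs--Markov with full branches, so its natural extension satisfies (Y) with $\sigma=1$. The tail of $R$ and the limit theorem in (A) are established in \cite{G04}. There is one type, with constant profile $v(0)$. Hence $z^N$ converges to the solution of $\dd z=\varsigma\,b(z,0)\circ\dd B$.

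\end{document}
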